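\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\proof}{\noindent{\sc Proof.}}
\newcommand{\qed}{\hspace*{\fill}\rule{2mm}{3mm}\medskip}
\newcommand{\M}{\mathbf{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ISP}{\mathsf{ISP}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\op}[1]{\mathsf{#1}}

\title{A Strongly Dualisable Algebra of Finite Signature\\
that is Not Finitely Related}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
A natural duality represents the algebras in the quasivariety of a finite
algebra $\M$ as algebras of continuous structure-preserving maps. The Finite
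Type Problem asks whether finitely many relations always suffice to give such a
duality, when one exists. Pitkethly showed that they need not, if $\M$ may have
infinitely many operations. We construct a finite algebra such that:
\begin{itemize}
\item it has finitely many operations;
\item it is dualisable, and indeed strongly dualisable;
\item it is not finitely related, i.e.\ no finite set of relations determines
its term operations.
\end{itemize}
So for algebras of finite signature the answer is negative in a strong form:
every finite set of relations already fails on some finitely generated
\emph{free} algebra.

\subsection*{Organization}
Section~1 states the result and relates it to earlier work. Section~2 collects
the general tools. The algebra is defined in Section~3. Section~4 shows that it
is not finitely related, and Section~5 establishes the duality. Section~6 lists
some remaining questions.

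\section{Introduction}
Our aim is to separate two properties of a finite algebra $\M$ of finite
signature:
\begin{itemize}
\item \emph{Dualisability}: $\M$ is the base of a duality in the style of
Stone's duality for Boolean algebras.
\item \emph{Finite relatedness}: the term operations of $\M$ are exactly the
operations preserving some finite set of relations.
\end{itemize}
Call a relation \emph{algebraic} if it is a subuniverse of a finite power
of~$\M$.

\begin{theorem}[Main Theorem]\label{main}
There is a finite algebra $\M$ with finitely many basic operations such that:
\begin{enumerate}
\item[(i)] $\M$ is strongly dualisable;
\item[(ii)] for each $n\geq 2$, some $n$-ary operation on $M$ preserves all
algebraic relations of arity less than $n$, but is not a term operation
of~$\M$.
\end{enumerate}
\end{theorem}

\subsection{Background}
\subsubsection*{Finite vs.\ infinite type}
The theory of natural dualities \cite{DW83,CD98} generalises Stone duality
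\cite{Sto36}. One equips the carrier of $\M$ with a family of algebraic
relations and partial operations, called an \emph{alter ego}, and tries to
recover each algebra in $\ISP(\M)$ from its space of homomorphisms into~$\M$.

If the family is finite, the Duality Compactness Theorem of Z\'adori and
Willard \cite{Zad95,Wil99} reduces this task to finite algebras. This is the
usual way of proving dualisability; see for example \cite{BDPW14,Gil15,KS16}.
The \emph{Finite Type Problem} asks whether a finite family can be found for
every dualisable algebra.

The closest earlier work is that of Pitkethly \cite{Pit11}. On any finite set
with at least three elements she found uncountably many clones of strongly
dualisable algebras. Only countably many clones are determined by finitely many
relations, so the answer is negative if arbitrary signatures are admitted.
However, there are also only countably many finitely generated clones, so this
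count does not decide the case of finite signature. That is the case treated
here.

\subsubsection*{Dualities vs.\ clones}
An alter ego which dualises the finitely generated free algebras determines the
clone of~$\M$. Hence an algebra with a duality of finite type is finitely
related, or of \emph{finite degree} in the terminology of \cite{DJPS11,Moo19}.
One may therefore ask a weaker question: is every dualisable algebra of finite
signature at least finitely related?

This is true for a large class of algebras. Moore \cite{Moo16} proved that a
dualisable algebra whose variety omits the tame congruence types {\bf 1} and
{\bf 5} has a cube term. Aichinger, Mayr and McKenzie \cite{AMM14} proved that
finite algebras with a cube term are finitely related. Theorem~\ref{main} shows
that it is false in general, even for strong dualities.

\subsection{Overview}
The failure of finite relatedness comes from a simple obstruction. A path
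cannot be coloured with $-1$ and $1$ so that it starts with $-1$, ends with
$1$, and never steps from $-1$ to $1$. It can be so coloured once any single
point is left blank. Our terms colour a path, mark its points one at a time,
and then forget the colours of the marked points. They can produce the path
marked everywhere except at one arbitrary point, but not the fully marked path.

The difficulty is to keep this obstruction from destroying the duality. An
infinite algebra in $\ISP(\M)$ can contain a sequence of elements in which the
blank point moves off to infinity. If the limit of the sequence is a continuous
function on the dual space, it has to belong to the algebra. Two features of
the construction ensure that it does.
\begin{enumerate}
\item Marking is done by \emph{letters}, and a letter marks at most one point
of any path. A compact set of points that can be marked is covered by finitely
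many letters, so the paths in it have bounded length.
\item An element of an infinite algebra may be marked at points which no letter
reaches. To control such elements we add a \emph{hidden bit}, which has no
effect on the other components. It supplies extra points of the dual space, and
one of these tests all the blanks of an element at once.
\end{enumerate}

\section{Background: Natural Dualities}
\subsection{Notation}
Our reference is \cite{CD98}. Algebras are non-empty, and finite sets carry the
discrete topology. We write $[\theta]$ for the truth value, $0$ or $1$, of a
statement~$\theta$.

Let $\M$ be a finite algebra. An \emph{algebraic partial operation} is a
homomorphism from a subalgebra of some $\M^k$ to~$\M$. An \emph{alter ego} is
the discrete space $M$ with a family of algebraic relations and partial
operations. For $\A\in\ISP(\M)$, let $D(\A)$ be the set of homomorphisms
$\A\to\M$, a closed substructure of the power $M^A$ of the alter ego. We write
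$a(x)$ for $x(a)$, and so regard the elements of $A$ as continuous functions on
$D(\A)$.

The alter ego \emph{dualises} $\A$ if every continuous structure-preserving map
$D(\A)\to M$ belongs to $A$. It dualises $\M$ if it dualises every member of
$\ISP(\M)$. The duality is \emph{strong} if moreover every closed substructure
$Y$ of a power $M^S$, $S\neq\varnothing$, is \emph{term-closed}. This means
that $Y$ contains each point of $M^S$ which satisfies all the equations between
$S$-ary terms that hold throughout~$Y$.

\begin{definition}{\rm
Let $\A\in\ISP(\M)$.
\begin{enumerate}
\item[(i)] A point $z\in D(\A)$ is \emph{determined by} $F\subseteq D(\A)$ if
any two elements of $A$ which agree on $F$ agree at~$z$.
\item[(ii)] A \emph{representation} $(\A,X)$ consists of $\A$ and a non-empty
closed set $X\subseteq D(\A)$ which separates the elements of $A$ and is
\emph{saturated}: it contains every point determined by a finite non-empty
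subset of~$X$. We then identify the elements of $A$ with their restrictions
to~$X$.
\item[(iii)] A function on $X$ is \emph{local over} a set $W$ of functions if
it is continuous, and on each finite subset of $X$ agrees with some member
of~$W$.
\end{enumerate}}
\end{definition}

The following criterion repackages standard facts from \cite{CD98}.

\begin{proposition}\label{crit}
Suppose that $\M$ has no one-element subalgebra, and that every representation
$(\A,X)$ satisfies:
\begin{description}
\item[Definability.] Every function $X\to M$ which is local over $A$ belongs
to~$A$.
\item[Completeness.] $X=D(\A)$.
\end{description}
Then $\M$ is strongly dualisable.
\end{proposition}

\proof\ Take the alter ego consisting of all algebraic relations and partial
operations. If $\A$ is trivial, then $D(\A)$ is empty and $\A$ is dualised.
Otherwise $(\A,D(\A))$ is a representation. For $x_1,\dots,x_k\in D(\A)$ the
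relation $\{(a(x_1),\dots,a(x_k)):a\in A\}$ is algebraic. So a continuous
structure-preserving map $D(\A)\to M$ is local over $A$, and belongs to $A$ by
Definability.

Now let $Y\subseteq M^S$ be a closed substructure. If $Y$ is empty, it is
term-closed, since a point satisfying all equations would give a one-element
subalgebra. Otherwise let $\A\leq\M^Y$ be generated by the projections, and let
$X\subseteq D(\A)$ consist of the evaluations at points of~$Y$. This set is
compact and separates the elements of~$A$. If $z$ is determined by the
evaluations at $y_1,\dots,y_k$, then
\[ h(a(y_1),\dots,a(y_k))=a(z)\qquad(a\in A) \]
defines an algebraic partial operation. The point $h(y_1,\dots,y_k)$ lies in
$Y$, and evaluation at it agrees with $z$ on the generators. Thus $X$ is
saturated, and $X=D(\A)$ by Completeness.

If $y\in M^S$ satisfies the equations that hold on $Y$, then
$t|_Y\mapsto t(y)$ is a well-defined homomorphism $\A\to\M$. It is therefore
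evaluation at a point of~$Y$. Applying it to the projections shows that this
point is~$y$. \qed

\subsection{Sorts}\label{sorts}
We shall describe our algebra by means of sorts, using the familiar product
encoding (cf.\ \cite{MRS13}). Suppose given finitely many finite non-empty sets
$M_s$, and finitely many operations
\[ f:M_{s_1}\times\dots\times M_{s_k}\to M_s , \]
among them the identity $\op{id}_s$ of each sort. Let $\M$ be the one-sorted
algebra on $\prod_s M_s$ which has, for each $f$, the operation
\[ f^{*}(x_0,x_1,\dots,x_k)=x_0\text{ with its $s$-component replaced by }
   f((x_1)_{s_1},\dots,(x_k)_{s_k}). \]

Because of the operations $\op{id}_s^{*}$, a subalgebra $\A\leq\M^X$ is the
product of its components $A_s\subseteq M_s^X$. These form a many-sorted
subalgebra, and every many-sorted subalgebra with non-empty components arises
in this way. If $a_s=a'_s$ then $\op{id}_s^{*}(a,a')=a$, so the $s$-component
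of a homomorphic image of $a$ depends only on~$a_s$. Hence homomorphisms
$\A\to\M$ are the same thing as many-sorted homomorphisms. In particular, to
prove Definability it is enough to show, for each sort $s$, that every function
$X\to M_s$ which is local over $A_s$ belongs to~$A_s$.

\subsection{Lattices of functions}
We need the two-point argument from the lattice form of the Stone--Weierstrass
theorem. Its finite version is a case of the Baker--Pixley theorem \cite{BP75}.

\begin{lemma}[Interpolation]\label{interp}
Let $W$ be a non-empty set of continuous functions from a compact space $K$ to
a finite chain, closed under $\min$ and $\max$. If a continuous function
$\alpha$ agrees with some member of $W$ at each pair of points, then
$\alpha\in W$.
\end{lemma}

\proof\ We may assume $K\neq\varnothing$. Let $w_{pq}\in W$ agree with $\alpha$
at $p$ and~$q$. For fixed $p$, finitely many of the open sets
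$\{w_{pq}=\alpha\}$ cover~$K$. The minimum $w_p$ of the corresponding functions
satisfies $w_p\leq\alpha$ and $w_p(p)=\alpha(p)$. Finitely many of the sets
$\{w_p=\alpha\}$ cover $K$, and the maximum of the corresponding functions
is~$\alpha$. \qed

\section{The Algebra}
\subsection*{Sorts}
There are five sorts.
\begin{center}
\begin{tabular}{|c|l|l|l|}\hline
sort & name & carrier & typical element\\ \hline
$B$ & Booleans & $\{0,1\}$ & $b$\\
$L$ & letters & $\{-1,0,1\}$ & $y$\\
$C$ & colours & $\{-1,0,1\}$ & $c,d$\\
$Q$ & states & $\{-2,-1,0,1,2\}\times\{0,1\}$ & $(u,h)$\\
$O$ & outputs & $\{-1,0,1,2\}\times\{0,1\}$ & $(u,h)$\\ \hline
\end{tabular}
\end{center}
In a state or output, $u$ is the \emph{visible part} and $h$ is the
\emph{hidden bit}. We think of a state as blank if $u=0$, and as marked if
$|u|=2$. Its colour is $\sgn u$.

\subsection*{Operations}
Besides the identities of the five sorts, we take the following.
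\begin{itemize}
\item The operations $\wedge$ and $\neg$ on $B$, and $\min$ and $\max$ on each
of $L$ and~$C$.
\item The tests $[y=-1]$, $[y=1]$, $[c=-1]$, $[c=1]$ and $[\,|u|=2\,]$, from
$L$, $C$ and $Q$ to~$B$.
\item The product $b\cdot c$, from $B\times C$ to~$C$.
\item $\op{cut}:B\times L\to L$ and $\op{sep}:B\times L\times C\times C\to C$,
where
\begin{align*}
\op{cut}(b,y)&=\begin{cases}-1&\text{if $b=0$ and $y=0$}\\
 y&\text{otherwise,}\end{cases}\\
\op{sep}(b,y,c,d)&=\begin{cases}
 -1&\text{if $b=0$, $y\neq-1$ and $c=-1$}\\
 1&\text{if $b=1$, $y\neq1$ and $d=1$}\\
 0&\text{otherwise.}\end{cases}
\end{align*}
\item $\op{in}:C\to Q$ and $\op{sg}:Q\to C$, where $\op{in}(c)=(c,0)$ and
$\op{sg}(u,h)=\sgn u$.
\item $\op{mark}:Q\times L\to Q$ and $\sqcap,\sqcup:Q\times Q\to Q$, where
\begin{align*}
\op{mark}((u,h),y)&=\begin{cases}(2\sgn u,\,h)&\text{if $y=0$}\\
 (u,h)&\text{otherwise,}\end{cases}\\
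(u,h)\sqcap(u',h')&=\bigl(\min(\sgn u,\sgn u')\cdot\min(|u|,|u'|),\ hh'\bigr),\\
(u,h)\sqcup(u',h')&=\bigl(\max(\sgn u,\sgn u')\cdot\min(|u|,|u'|),\ hh'\bigr).
\end{align*}
\item $\op{out}:Q\to O$, where $\op{out}(u,h)=(2,h)$ if $|u|=2$, and
$\op{out}(u,h)=(u,h)$ otherwise.
\end{itemize}

\begin{definition}{\rm
From now on, $\M$ is the one-sorted algebra obtained from these data as in
Section~\ref{sorts}.}
\end{definition}

It has $2\cdot3\cdot3\cdot10\cdot8=1440$ elements and finitely many operations.
Because of $\neg$, it has no one-element subalgebra. We record four further
properties, all immediate from the definitions.
\begin{enumerate}
\item[(M1)] No operation except $\op{id}_O$ has an argument of sort~$O$.
\item[(M2)] The operation $\op{out}$ preserves $|u|$ and~$h$.
\item[(M3)] The derived operation $t\lhd t'=(t\sqcap t')\sqcup t$ satisfies
\[ (u,h)\lhd(u',h')=\bigl(\sgn u\cdot\min(|u|,|u'|),\ hh'\bigr). \]
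\item[(M4)] $\M\cong\M^{v}\times\M^{h}$. Here $\M^{v}$ is obtained by deleting
the hidden bits. In $\M^{h}$ only the hidden bits are kept, and the sorts $B$,
$L$, $C$ have one element each.
\end{enumerate}

\section{Relations of Unbounded Arity}
In this section we prove part (ii) of the Main Theorem. Fix $n\geq2$.

\begin{definition}{\rm
The sets $R_s\subseteq M_s^n$ are as follows.
\begin{itemize}
\item $R_B$ contains all sequences.
\item $y\in R_L$ iff for each $i<n$, $y_i=-1$ or $y_{i+1}=1$.
\item $c\in R_C$ iff $c_1\neq1$, $c_n\neq-1$, and $(c_i,c_{i+1})\neq(-1,1)$ for
each $i<n$.
\item $t\in R_Q$ iff $\op{sg}(t)\in R_C$.
\item $o\in R_O$ iff some entry of $o$ has visible part~$0$.
\end{itemize}}
\end{definition}

\begin{lemma}\label{inv}
$R=\prod_sR_s$ is an $n$-ary algebraic relation.
\end{lemma}

\proof\ We check that the $R_s$ are closed under the many-sorted operations.
There is nothing to check for those with values in~$B$.

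The implications $y_i\neq-1\Rightarrow y_{i+1}=1$ are preserved by $\min$ and
$\max$. They are preserved by $\op{cut}$, which only changes some entries $0$
to~$-1$.

If we put $c_0=-1$ and $c_{n+1}=1$, then $R_C$ is defined by the implications
$c_i=-1\Rightarrow c_{i+1}\neq1$ for $0\leq i\leq n$. These are preserved by
$\min$ and $\max$, and by replacing any of $c_1,\dots,c_n$ with~$0$. This deals
with $b\cdot c$, and also with $\sqcap$ and~$\sqcup$. The operations $\op{in}$,
$\op{sg}$ and $\op{mark}$ do not change signs.

Let $g=\op{sep}(b,y,c,d)$, with $y\in R_L$ and $c,d\in R_C$. Then $g_1=1$ would
require $d_1=1$, and $g_n=-1$ would require $c_n=-1$. Also
$(g_i,g_{i+1})=(-1,1)$ would require $y_i\neq-1$ and $y_{i+1}\neq1$. So
$g\in R_C$.

Finally, a member of $R_C$ without zeros would start with $-1$ and end with
$1$, and so would step from $-1$ to $1$ somewhere. Hence every member of $R_C$
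has a zero, and $\op{out}$ maps $R_Q$ into~$R_O$. \qed

For $x=(x_1,\dots,x_n)\in M^n$, now write $y_j$ and $c_j$ for the letter and
colour components of~$x_j$. Put
\[ U_i=\{x\in M^n: y_j=c_j=\sgn(i-j)\text{ for all }j\}\qquad(1\leq i\leq n), \]
and $U=\bigcup_iU_i$. The sets $U_i$ are pairwise disjoint. Let $f_n(x)$ be
$x_1$ with its output component replaced by $(2,0)$ if $x\in U$, and by $(0,0)$
otherwise.

\begin{proposition}\label{nfr}
The operation $f_n$ preserves every algebraic relation of arity less than $n$,
but is not a term operation.
\end{proposition}

\proof\ A Boolean combination $b$ of tests defines the set~$U$. For each $j$,
consider the term
\[ \op{out}\bigl(\op{mark}(\cdots\op{mark}(\op{in}(b\cdot c_j),y_1)\cdots,y_n)\bigr). \]
Outside $U$ its value is $(0,0)$. On $U_i$ with $i\neq j$ we have $c_j\neq0$
and $y_i=0$, so its value is $(2,0)$. Thus $f_n$ agrees with a term operation
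of $\M$ on $M^n\setminus U_j$. Any set of fewer than $n$ points misses some
$U_j$, so $f_n$ agrees with a term operation on that set. This gives the first
assertion.

For the second, let $a_{ij}\in M$ have letter and colour $\sgn(i-j)$, Boolean
component $0$, and state and output $(0,0)$. Each column
$(a_{1j},\dots,a_{nj})$ lies in~$R$. The row $(a_{i1},\dots,a_{in})$ lies
in~$U_i$. Applying $f_n$ to the rows therefore gives a tuple whose outputs are
all $(2,0)$, and this is not in~$R$. By Lemma~\ref{inv}, $f_n$ is not a term
operation. \qed

\section{The Duality}
We now verify the two conditions of Proposition~\ref{crit}. Call a
representation $(\A,X)$ \emph{tight} if $A_O=\op{out}(A_Q)$. Most of the work
concerns tight representations, and we fix one throughout
Sections~\ref{points}--\ref{defcomp}. The general case is deduced in
Section~\ref{general}.

\subsection{Visible and hidden points}\label{points}
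By (M4), a point of $D(\A)$ is a pair $(p,e)$, consisting of a \emph{visible
point} $p:\A\to\M^v$ and a \emph{hidden point} $e:\A\to\M^h$. Let $P$ and $E$
be the sets of visible and hidden points which occur in~$X$. They are compact,
and saturation gives $X=P\times E$. For $t\in A_Q$, we write $t(p)$ for its
visible part at $p$, and $t(e)$ for its hidden bit at $e$; similarly for the
other sorts.

\begin{lemma}\label{stone}
$A_B$ consists of the characteristic functions of all clopen subsets of $P$,
and every visible point belongs to~$P$.
\end{lemma}

\proof\ A visible point is determined by its values on~$A_B$. For letters and
colours this follows from the tests. For states it follows from $\op{sg}$ and
the test $[\,|u|=2\,]$, and for outputs from tightness. So $A_B$ is a Boolean
algebra of clopen sets separating the points of the compact space~$P$. By Stone
duality it contains every clopen set, and each Boolean homomorphism
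$A_B\to\{0,1\}$ is evaluation at a point of~$P$. Thus each visible point agrees
on $A_B$, and hence everywhere, with a member of~$P$. \qed

Call $p\in P$ \emph{active} if $y(p)=0$ for some $y\in A_L$, and \emph{idle}
otherwise.

\begin{lemma}[Marking]\label{marking}
Let $K\subseteq P$ be a clopen set of active points.
\begin{enumerate}
\item[(i)] $K$ is the union of the zero sets of finitely many letters
$y_1,\dots,y_n\in A_L$.
\item[(ii)] For each $t\in A_Q$ there is $t^K\in A_Q$ which equals $2\sgn t$ on
$K$, and agrees with $t$ on $P\setminus K$ and at every hidden point.
\end{enumerate}
\end{lemma}

\proof\ By compactness, the zero sets of finitely many letters cover~$K$.
Applying $\op{cut}(b,-)$ to them, where $b$ is the characteristic function of
$K$, gives~(i). For (ii), mark $t$ by each of $y_1,\dots,y_n$ in turn. \qed

Since the representation is tight, a hidden point amounts to a map
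$t\mapsto t(e)$ from $A_Q$ to $\{0,1\}$ such that
\begin{equation}\label{hid}
\begin{array}{l}
\op{in}(c)(e)=0,\qquad \op{mark}(t,y)(e)=t(e),\\[2pt]
(t\sqcap t')(e)=(t\sqcup t')(e)=t(e)\,t'(e),\\[2pt]
\op{out}(t)=\op{out}(t')\ \Longrightarrow\ t(e)=t'(e).
\end{array}
\end{equation}
We order hidden points pointwise.

\begin{lemma}[Hidden Points]\label{hidden}\mbox{}
\begin{enumerate}
\item[(i)] $E$ contains the zero map, and is closed under pointwise meets of
non-empty families.
\item[(ii)] For $e\in E$ and $p\in P$, there is $e_p\in E$ with
$t(e_p)=t(e)\cdot[\,t(p)\neq0\,]$ for all $t\in A_Q$.
\item[(iii)] For idle $q\in P$, there is $m_q\in E$ with
$t(m_q)=[\,|t(q)|=2\,]$ for all $t\in A_Q$.
\end{enumerate}
\end{lemma}

\proof\ The zero map, the meet of two members of $E$, and the maps in (ii) and
(iii) all satisfy~(\ref{hid}). For the last two we use (M2) and the following
facts. Both $\sqcap$ and $\sqcup$ take the minimum of the absolute values.
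Marking preserves blankness and non-blankness, and does nothing at an idle
point. The state $\op{in}(c)$ is nowhere marked.

Each of these maps is determined by at most two points of $X$, so lies in $E$
by saturation. An arbitrary non-empty meet is the limit of the net of its
finite submeets, and $E$ is closed. \qed

\subsection{Colourings}
The next lemma is where we meet the paths of Section~4. There is no uniform
bound on their length, but compactness gives a bound in each instance.

\begin{lemma}[Colouring]\label{colour}
Let $G_-$, $G_+$, $G_*$ be disjoint clopen subsets of $P$ with union $G$, where
$G_*$ consists of active points. Say that $c\in A_C$ is \emph{correct on}
$F\subseteq G$ if
\[ c=-1\text{ on }F\cap G_-,\qquad c=1\text{ on }F\cap G_+,\qquad
   c\text{ has no zero on }F\cap G_*. \]
If each finite subset of $G$ has a correct colour, then some $c\in A_C$ is
correct on $G$ and is $0$ outside~$G$.
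\end{lemma}

\proof\ Choose letters $y_1,\dots,y_n$ whose zero sets cover~$G_*$. Let
$\Gamma$ range over the finite sets of letters and colours of $\A$ which
include $y_1,\dots,y_n$. Define
\begin{align*}
S_\Gamma&=G_-\cup\{p\in G:\text{no colour $c\in\Gamma$ has $c(p)=1$}\},\\
T_\Gamma&=G_+\cup\{p\in G:\text{no colour $c\in\Gamma$ has $c(p)=-1$}\}.
\end{align*}
For $p,q\in G$, write $p\to_\Gamma q$ if
\begin{itemize}
\item no colour $c\in\Gamma$ has $(c(p),c(q))=(-1,1)$, and
\item every letter $y\in\Gamma$ has $y(p)=-1$ or $y(q)=1$.
\end{itemize}
A \emph{$\Gamma$-path} is a sequence $p_1\to_\Gamma\dots\to_\Gamma p_k$ with
$k\geq1$, $p_1\in S_\Gamma$ and $p_k\in T_\Gamma$.

\medskip\noindent
\emph{Step 1: a shortest $\Gamma$-path has at most $n+2$ points.}
Its interior points lie outside $S_\Gamma\cup T_\Gamma$, hence in~$G_*$. So at
each of them some $y_l$ is~$0$. But $y_l(p_i)=0$ forces $y_l(p_j)=1$ for all
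$j>i$. Thus each $y_l$ accounts for at most one interior point.

\medskip\noindent
\emph{Step 2: for some $\Gamma$ there is no $\Gamma$-path.}
The $\Gamma$-paths with at most $n+2$ points form a closed subset of the
compact space $\coprod_{1\leq k\leq n+2}P^k$, and this subset shrinks as
$\Gamma$ grows. Suppose that there is a path for every~$\Gamma$. By Step~1 and
compactness, a single sequence $p_1,\dots,p_k$ is then a path for
all~$\Gamma$.

Let $c$ be correct on this sequence, and take $\Gamma$ containing~$c$. No
$c(p_i)$ is~$0$. From $p_1\in S_\Gamma$ we get $c(p_1)=-1$, and from
$p_i\to_\Gamma p_{i+1}$ it follows that $c(p_i)=-1$ for all~$i$. But
$p_k\in T_\Gamma$ gives $c(p_k)=1$, a contradiction.

\medskip\noindent
\emph{Step 3: a continuous colouring.}
Fix $\Gamma$ as in Step~2. Let $K_-$ be the set of points reachable from
$S_\Gamma$ by zero or more $\to_\Gamma$-steps, and let $K_+=G\setminus K_-$.
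Then $G_-\subseteq S_\Gamma\subseteq K_-$ and
$G_+\subseteq T_\Gamma\subseteq K_+$.

The sets $G_-,G_+,G_*$ and the values of the members of $\Gamma$ divide $G$
into finitely many clopen classes. Both $S_\Gamma$ and $\to_\Gamma$ depend only
on these classes, so $K_-$ and $K_+$ are unions of classes. Hence the function
$\gamma$ which is $-1$ on $K_-$, $1$ on $K_+$, and $0$ outside $G$ is
continuous. It remains to show that it lies in~$A_C$.

\medskip\noindent
\emph{Step 4: $\gamma\in A_C$.}
For each $p\in P$ there is $c_p\in A_C$ with $c_p(p)=\gamma(p)$. For $p\in K_-$
this is because $p\notin T_\Gamma$, and for $p\in K_+$ because
$p\notin S_\Gamma$. Outside $G$ we use the zero colour $0\cdot c$.

Let $p\neq q$, and choose $b\in A_B$ with $b(p)=0$ and $b(q)=1$. At $(p,q)$ the
colours $(\neg b)\cdot c_p$ and $b\cdot c_q$ take the values $(\gamma(p),0)$
and $(0,\gamma(q))$. So their minimum or their maximum agrees with $\gamma$ at
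both points, unless $\{\gamma(p),\gamma(q)\}=\{-1,1\}$.

In that case we may name the points so that $p\in K_-$ and $q\in K_+$. Then
$p\to_\Gamma q$ fails. Either a colour in $\Gamma$ takes the values $(-1,1)$ at
$(p,q)$, or some letter $y$ has $y(p)\neq-1$ and $y(q)\neq1$. In the latter
case $\op{sep}(b,y,c_p,c_q)$ takes these values. Now Lemma~\ref{interp} gives
$\gamma\in A_C$. \qed

\subsection{Definability and completeness}\label{defcomp}
In Case~2 of the next proof we use a least hidden point. This device is
familiar from the duality for semilattices \cite{HMS74}, and from its extension
to semilattice-based algebras \cite{DJPT07}.

\begin{proposition}[Tight Definability]\label{tdef}
For each sort $s$, every function $\alpha:X\to M_s$ which is local over $A_s$
belongs to~$A_s$.
\end{proposition}

\proof\ By locality on pairs of points, the visible part of $\alpha(p,e)$
depends only on $p$, and its hidden part only on~$e$. We write these parts as
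$\alpha(p)$ and $\alpha(e)$. They are continuous on $P$ and on~$E$. For
$s=B,L,C$ the result follows from Lemma~\ref{interp}.

Let $s$ be $Q$ or $O$, and let $\varphi$ be the identity or $\op{out}$
respectively. By tightness, every finite $F\subseteq P\cup E$ has a
\emph{witness}: a state $t\in A_Q$ such that $\varphi(t)$ agrees with $\alpha$
on~$F$. By (M2), a witness satisfies $|t(p)|=|\alpha(p)|$ and $t(e)=\alpha(e)$
for $p,e\in F$. Put
\[ K=\{p\in P:|\alpha(p)|=2\}. \]
A witness for $\{q,m_q\}$ shows that
\begin{equation}\label{idle}
\alpha(m_q)=1\qquad\text{for every idle $q\in K$.}
\end{equation}

\noindent\emph{Case 1: $\alpha$ is $0$ on $E$.}
By (\ref{idle}), $K$ consists of active points.

If $s=Q$, then $\sgn\alpha$ is local over $A_C$, so is some $c\in A_C$. Then
$\alpha=\op{in}(c)^K$.

If $s=O$, let $G_-$ and $G_+$ be the subsets of $P$ on which $\alpha$ is $-1$
and $1$, and let $G_*=K$. If $t$ is a witness for a finite $F\subseteq G$, then
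$\op{sg}(t)$ is correct on~$F$. With $c$ as given by Lemma~\ref{colour}, we
have $\alpha=\op{out}(\op{in}(c)^K)$.

\medskip\noindent\emph{Case 2: $\alpha(e)=1$ for some $e\in E$.}
The set $\{e\in E:\alpha(e)=1\}$ is closed. It is also closed under binary
meets, as we see from a witness for $\{e,e',e\wedge e'\}$. So it has a least
element~$\bar e$.

If $\alpha(p)\neq0$, a witness for $\{p,\bar e,\bar e_p\}$ shows that
$\alpha(\bar e_p)=1$, whence $\bar e\leq\bar e_p$. By (\ref{idle}),
$\bar e\leq m_q$ for every idle $q\in K$. Hence every $t\in A_Q$ with
$t(\bar e)=1$ satisfies:
\begin{itemize}
\item $t\geq\alpha$ on $E$;
\item $t(p)\neq0$ whenever $p\in P$ and $\alpha(p)\neq0$;
\item $|t(q)|=2$ for every idle $q\in K$.
\end{itemize}
For such $t$, the set $K_t=\{p\in K:|t(p)|\neq2\}$ is clopen and consists of
active points. The state $t^{K_t}$ then belongs to
\[ W=\{w\in A_Q: |w|\geq|\alpha|\text{ on $P$, and }w\geq\alpha\text{ on }E\}. \]
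If $t$ is a witness for a set $F$ containing $\bar e$, then $K_t$ misses $F$,
so $t^{K_t}$ is again a witness for~$F$. Thus every finite set has a witness
in~$W$. Clearly $W$ is closed under $\sqcap$ and~$\sqcup$.

We first match the signs. Let $J$ be the clopen set
$\{p\in P:\alpha(p)\neq0\}$ if $s=Q$, and $\{p\in P:|\alpha(p)|=1\}$ if $s=O$.
A witness for a subset of $J$ has the same sign as $\alpha$ on that subset.
Members of $W$ have no zeros on $J$, so there $\sqcap$ and $\sqcup$ act on
signs as $\min$ and $\max$. By Lemma~\ref{interp}, some $w_0\in W$ has
$\sgn w_0=\sgn\alpha$ on~$J$.

Next we match the absolute values and the hidden bits. By compactness there are
$w_1,\dots,w_r\in W$ such that at each $p\in P$ some $w_i$ has
$|w_i(p)|=|\alpha(p)|$, and at each $e\in E$ some $w_i$ has $w_i(e)=\alpha(e)$.
Then $w=w_1\sqcap\dots\sqcap w_r$ satisfies $|w|=|\alpha|$ on $P$ and
$w=\alpha$ on~$E$. By (M3), $\alpha=\varphi(w_0\lhd w)$. \qed

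\begin{proposition}[Tight Completeness]\label{tcomp}
$X=D(\A)$.
\end{proposition}

\proof\ By Lemma~\ref{stone}, it suffices to show that an arbitrary hidden
point $z$ lies in~$E$. We begin with two facts about states $t,t'\in A_Q$.

\medskip\noindent
(a) \emph{If $t$ is $0$ on $E$, then $t(z)=0$.}
By Lemma~\ref{hidden}(iii), the set $K=\{p\in P:|t(p)|=2\}$ consists of active
points. The states $t$ and $\op{in}(\op{sg}(t))^K$ agree on $X$, so they are
equal. The second is $0$ at every hidden point.

\medskip\noindent
(b) \emph{If $t\leq t'$ on $E$, then $t(z)\leq t'(z)$.}
By (a) we may assume that $t(e)=1$ for some $e\in E$. If $t(p)\neq0$, then
$t(e_p)=1$, so $t'(e_p)=1$ and $t'(p)\neq0$. In the same way, using $m_q$, we
see that
\[ K=\{p\in P:|t(p)|=2\text{ and }|t'(p)|\neq2\} \]
contains no idle point. So $w=(t')^K$ is defined, and it satisfies
$|w|\geq|t|$ on $P$ and $w\geq t$ on~$E$. By (M3), $t\lhd w=t$. Hence
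$t(z)=t(z)\,w(z)=t(z)\,t'(z)$.

\medskip
If $z$ is the zero map, it lies in~$E$. Otherwise, take any $t_1,\dots,t_r$,
$r\geq1$, which are $1$ at $z$, and put $t=t_1\sqcap\dots\sqcap t_r$. By (a)
and Lemma~\ref{hidden}(i), there is a least $e\in E$ with $t(e)=1$. Each $t_i$
is $1$ at~$e$. If $t'(e)=1$, then $t\leq t'$ on $E$, so $t'(z)=1$ by~(b). Thus
$e\leq z$. It follows that on each finite subset of $A_Q$ the point $z$ agrees
with some member of~$E$. Since $E$ is closed, $z\in E$. \qed

\subsection{The general case}\label{general}
Now let $(\A,X)$ be any representation. Let $\A^-$ be the subalgebra of $\A$
with $A^-_O=\op{out}(A_Q)$ and the other components unchanged. Call the members
of $N=A_O\setminus A^-_O$ \emph{loose}. By (M1), a homomorphism on $\A^-$ can
be extended to $\A$ by giving the loose elements arbitrary values. So
\[ D(\A)=D(\A^-)\times M_O^{\,N}. \]
Let $X^-$ be the image of $X$ in $D(\A^-)$.

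\begin{lemma}\label{reduce}
$X^-=D(\A^-)$, and every function $X\to M_s$ which is local over $A^-_s$
belongs to~$A^-_s$.
\end{lemma}

\proof\ The set $X^-$ is non-empty and closed, and it separates the elements
of~$A^-$. Suppose that $z\in D(\A^-)$ is determined by the restrictions of a
finite non-empty set $F\subseteq X$. Extend $z$ to $\A$ as follows. If a loose
element agrees on $F$ with some $o\in A^-_O$, give it the value $o(z)$, which
does not depend on the choice of~$o$. Give all other loose elements the value
$(0,0)$. This extension is determined by $F$, so lies in $X$, and $z\in X^-$.
Thus $(\A^-,X^-)$ is a tight representation, and the first assertion is
Proposition~\ref{tcomp}.

A function which is local over $A^-_s$ is constant on the fibres of $X\to X^-$.
This map is a continuous surjection of compact Hausdorff spaces, hence a
quotient map. So the function descends to a local function on $X^-$, and
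Proposition~\ref{tdef} applies. \qed

\begin{theorem}[Completeness]\label{comp}
$X=D(\A)$.
\end{theorem}

\proof\ By Lemma~\ref{reduce}, no loose element $o$ is local over~$A^-_O$. So
there is a finite $F_o\subseteq X$ on which $o$ agrees with no member
of~$A^-_O$.

Let $z\in D(\A)$, and let $N_0\subseteq N$ be finite. Choose $x\in X$ which
agrees with $z$ on~$\A^-$. Choose a finite $F\subseteq X$ which contains $x$
and every $F_o$ with $o\in N_0$, and which separates the members of~$N_0$.
Modify $x$ as follows: an output which agrees on $F$ with some $o\in N_0$ is
given the value~$o(z)$. Only loose elements are affected, so the result is a
homomorphism. It is determined by $F$, so lies in $X$, and it agrees with $z$
on $\A^-$ and on~$N_0$. Since $X$ is closed, $z\in X$. \qed

\begin{theorem}[Definability]\label{defin}
For each sort $s$, every function $\alpha:X\to M_s$ which is local over $A_s$
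belongs to~$A_s$.
\end{theorem}

\proof\ By Lemma~\ref{reduce}, we may assume that $s=O$, and that on some
finite set $F_0$ the function $\alpha$ agrees with no member of~$A^-_O$. By
Theorem~\ref{comp}, $X=D(\A^-)\times M_O^{\,N}$. Since $\alpha$ is continuous
and $X$ is compact, $\alpha$ depends only on the first factor and on a finite
set $N_0\subseteq N$ of coordinates. Choose $x,x'\in X$ which agree on $\A^-$
and on $N_0$, and differ at every other loose element. Then
$\alpha(x)=\alpha(x')$.

An element of $A_O$ which agrees with $\alpha$ on $F_0\cup\{x,x'\}$ is loose,
and takes the same value at $x$ and~$x'$. So it lies in~$N_0$. Hence $\alpha$
is local over the finite set~$N_0$. If each member of $N_0$ differed from
$\alpha$ at some point, these finitely many points would contradict locality.
So $\alpha\in N_0$. \qed

Proposition~\ref{crit} and Theorems~\ref{comp} and~\ref{defin} give part (i) of
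the Main Theorem. Part (ii) is Proposition~\ref{nfr}.

\begin{corollary}[The Finite Type Problem]
Although $\M$ has finite signature and is strongly dualisable, no alter ego of
finite type dualises all the finitely generated free algebras in $\ISP(\M)$.
Moreover, no finite algebra generating the same variety as $\M$ is dualised by
an alter ego of finite type.
\end{corollary}

\proof\ Given an alter ego of finite type, let $n\geq2$ exceed the arities of
its relations and of the graphs of its partial operations. The dual of the free
algebra on $n$ generators is $M^n$, and the elements of that algebra are the
$n$-ary term operations. By Proposition~\ref{nfr}, $f_n$ preserves the
structure but is not among them.

For the last assertion we use the theorem of \cite{DJPS11} that if two finite
algebras generate the same variety and one is finitely related, then so is the
other. \qed

\section{Further Directions}
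\begin{enumerate}
\item We have made no attempt to minimise the size of~$\M$. Pitkethly's
examples of infinite signature exist on three elements. We do not know whether
three elements suffice in finite signature.
\item By (M1), every idempotent term operation of $\M$ acts as a projection on
the output component, so $\M$ has no Taylor term. Is every dualisable algebra
of finite signature with a Taylor term finitely related? The results of
\cite{Moo16,AMM14} leave only the varieties which admit type~{\bf 5}.
\item The construction makes free use of sorts. It would be interesting to know
whether the same behaviour occurs in a classical setting, such as that of
semigroups.
\end{enumerate}

\begin{thebibliography}{BDPW14}
\bibitem[AMM14]{AMM14} E.~Aichinger, P.~Mayr and R.~McKenzie.
On the number of finite algebraic structures.
\emph{J. Eur. Math. Soc.}, 16:1673--1686, 2014.

\bibitem[BP75]{BP75} K.~A. Baker and A.~F. Pixley.
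Polynomial interpolation and the Chinese Remainder Theorem for algebraic
systems. \emph{Math. Z.}, 143:165--174, 1975.

\bibitem[BDPW14]{BDPW14} W.~Bentz, B.~A. Davey, J.~G. Pitkethly and R.~Willard.
Dualizability of automatic algebras.
\emph{J. Pure Appl. Algebra}, 218:1324--1345, 2014.

\bibitem[CD98]{CD98} D.~M. Clark and B.~A. Davey.
\emph{Natural Dualities for the Working Algebraist}.
Cambridge University Press, 1998.

\bibitem[DJPS11]{DJPS11} B.~A. Davey, M.~Jackson, J.~G. Pitkethly and
Cs.~Szab\'o. Finite degree: algebras in general and semigroups in particular.
\emph{Semigroup Forum}, 83:89--110, 2011.

\bibitem[DJPT07]{DJPT07} B.~A. Davey, M.~Jackson, J.~G. Pitkethly and
M.~R. Talukder. Natural dualities for semilattice-based algebras.
\emph{Algebra Universalis}, 57:463--490, 2007.

\bibitem[DW83]{DW83} B.~A. Davey and H.~Werner.
Dualities and equivalences for varieties of algebras.
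In \emph{Contributions to Lattice Theory (Szeged, 1980)}, pages 101--275.
North-Holland, 1983.

\bibitem[Gil15]{Gil15} P.~Gillibert.
Finite Abelian algebras are dualizable. arXiv:1503.02651, 2015.

\bibitem[HMS74]{HMS74} K.~H. Hofmann, M.~Mislove and A.~Stralka.
\emph{The Pontryagin Duality of Compact 0-Dimensional Semilattices and its
Applications}. Lecture Notes in Mathematics 396. Springer, 1974.

\bibitem[KS16]{KS16} K.~A. Kearnes and \'A.~Szendrei.
Dualizable algebras with parallelogram terms.
\emph{Algebra Universalis}, 76, 2016. arXiv:1502.02192.

\bibitem[Moo16]{Moo16} M.~Moore.
Naturally dualizable algebras omitting types 1 and 5 have a cube term.
\emph{Algebra Universalis}, 75, 2016. arXiv:1403.7677.

\bibitem[Moo19]{Moo19} M.~Moore.
Finite degree clones are undecidable.
\emph{Theoret. Comput. Sci.}, 796, 2019. arXiv:1811.05056.

\bibitem[MRS13]{MRS13} A.~Mu\'cka, A.~B. Romanowska and J.~D.~H. Smith.
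Many-sorted and single-sorted algebras.
\emph{Algebra Universalis}, 69:171--190, 2013.

\bibitem[Pit11]{Pit11} J.~G. Pitkethly.
Uncountably many dualisable algebras.
\emph{Internat. J. Algebra Comput.}, 21:825--839, 2011.

\bibitem[Sto36]{Sto36} M.~H. Stone.
The theory of representations for Boolean algebras.
\emph{Trans. Amer. Math. Soc.}, 40:37--111, 1936.

\bibitem[Wil99]{Wil99} R.~Willard.
New tools for proving dualizability.
In \emph{Dualities, Interpretability and Ordered Structures (Lisbon, 1997)},
pages 69--74. Centro de \'Algebra da Universidade de Lisboa, 1999.

\bibitem[Z\'ad95]{Zad95} L.~Z\'adori.
Natural duality via a finite set of relations.
\emph{Bull. Austral. Math. Soc.}, 51:469--478, 1995.
\end{thebibliography}
\end{document}
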